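\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{Explicit Near-Optimal Codes in the High-Noise Regime:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Mao constructed explicit $\F_2$-linear codes of rate $\Omega(\eps)$ and alphabet size $2^{\polylog(1/\eps)}$ that correct $e$ errors and $s$ erasures in linear time whenever $2e+s<(1-\eps)n$. Their proof rests on a disperser with constant entropy loss, taken from the zig-zag theory of randomness conductors. We give an elementary proof that avoids this theory.
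\begin{itemize}
\item \textbf{A Direct Disperser Construction:} We take the short walks in an expander and place one small set system at every vertex. The analysis consists of one matrix norm estimate and one union bound.
\item \textbf{Linear-Time Uniquely Decodable Codes:} We obtain the full theorem, with alphabet size $2^{O(\log^2(1/\eps))}$ and decoding time $O(n\log^2(1/\eps))$. The decoder is a single pass of majority votes, followed by one call to the decoder of a mother code.
\end{itemize}
The proof quotes only two classical results: explicit constant-degree expanders, and asymptotically good binary codes with linear-time algorithms. The same graph also serves for Li and Mao's explicit list decodable codes of rate $\Omega(\eps)$.
\end{abstract}

\section{Introduction}

A code of block length $n$ and distance $(1-\eps)n$ can, in principle, recover from $e$ errors and $s$ erasures whenever $2e+s<(1-\eps)n$. The Singleton bound limits its rate to about $\eps$. Random codes reach rate $\Omega(\eps)$ over an alphabet of size $O(1/\eps)$, and algebraic geometry codes do so explicitly over an alphabet of size $\poly(1/\eps)$. This paper concerns explicit codes that keep the rate $\Omega(\eps)$ and a small alphabet while decoding in linear time.

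\paragraph{Unique Decoding.}
The standard method, which goes back to \cite{ABNNR92,AEL95}, spreads the symbols of a good \emph{mother code} along the edges of a bipartite graph. Guruswami and Indyk used it to obtain linear-time decoding from a $\frac{1-\eps}{2}$ fraction of errors, first at rate $\Omega(\eps^2)$ \cite{GI01} and then at rate $\Omega(\eps)$ \cite{GI02}. In both cases the alphabet size is exponential in a power of $1/\eps$. Rom and Ta-Shma \cite{RT06} shrank the alphabet by using unbalanced dispersers, with super-linear decoding time. Li and Mao \cite{LM24} achieved rate $\Omega(\eps)$, linear time and a quasi-polynomial alphabet together. Table~\ref{tab} summarizes these results.

\paragraph{Dispersers.}
The reduction in \cite{LM24} is short, and the difficulty lies in the graph that it requires. This graph has $n$ left vertices of degree $D=\polylog(1/\eps)$ and $\Omega(\eps nD)$ right vertices, and any $\eps n$ left vertices must cover almost the whole right side. Thus a constant fraction of the edges leaving such a set must reach distinct vertices, a property called \emph{constant entropy loss}. Li and Mao obtain it from the extracting conductors of Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW02}, which build on the zig-zag product for extractors \cite{RVW00}. There a large expander is combined with small auxiliary conductors, and the analysis tracks min-entropy through the product, using buffers to retain entropy that would otherwise be lost.

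\subsection{Our Results}

We prove the main theorem of Li and Mao \cite[Theorem 1.1]{LM24}, including a construction of the graph from an ordinary expander. The unspecified polylogarithms in their statement become $O(\log^2(1/\eps))$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there is an explicit infinite family of $\F_2$-linear codes with rate $\Omega(\eps)$ and alphabet size $2^{O(\log^2(1/\eps))}$ that has the following property. A code of length $n$ in the family can be encoded in time $O(n\log^2(1/\eps))$, and it can be decoded in the same time from any $e$ errors and $s$ erasures with $2e+s<(1-\eps)n$.
\end{theorem}

All implied constants here are absolute. As in \cite{LM24}, \emph{explicit} means constructible in deterministic polynomial time for each fixed $\eps$. Our construction takes time $\poly(n)+\exp(\poly(1/\eps))$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
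\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Rate} & \textbf{Alphabet size} & \textbf{Decoding time}\\ \hline
\cite{GI01} & $\eps^2$ & $\exp(1/\eps^2)$ & $n/\eps^2$\\ \hline
\cite{GI02} & $\eps$ & $\exp(\poly(1/\eps))$ & $n\cdot\poly(1/\eps)$\\ \hline
\cite{RT06} & $\eps$ & $\exp(\exp(\poly\log\log(1/\eps)))$ & $n^{1+\gamma}$\\ \hline
\cite{LM24} & $\eps$ & $\exp(\polylog(1/\eps))$ & $n\cdot\polylog(1/\eps)$\\ \hline
Theorem~\ref{thm:main} & $\eps$ & $\exp(\log^2(1/\eps))$ & $n\log^2(1/\eps)$\\ \hline
\end{tabular}
\caption{Explicit codes correcting a $\frac{1-\eps}{2}$ fraction of errors. Constant factors are suppressed, and $\gamma>0$ is a constant.}
\label{tab}
\end{table}

The same graph gives the explicit part of \cite[Theorem 1.3]{LM24}. For this second result we also quote the list recoverable mother code that Li and Mao use.

\begin{theorem}\label{thm:list}
For every $\eps\in(0,1/2]$ there is an explicit infinite family of codes with rate $\Omega(\eps)$ and alphabet size $2^{O(\log^3(1/\eps))}$ whose members of length $n$ are list decodable from a $1-\eps$ fraction of errors in time $\poly_\eps(n)$, with list size $\exp\exp\exp(O_\eps(\log^* n))$.
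\end{theorem}

The contribution of this paper is the proof. Dispersers of the required quality are already known \cite{RVW00,CRVW02}, and we do not claim that our degree bound is beyond those methods. We do not revisit the results of \cite{LM24} on randomized constructions or on near-optimal list size.

\subsection{Proof Overview}

\paragraph{Disperser Construction.}
The left vertices are the walks on $t=O(\log(1/\eps))$ vertices in a constant-degree expander. Every expander vertex is visited the same number $\ell=\poly(1/\eps)$ of times by these walks. If each vertex held one bit of the mother codeword and gave it to every visitor, that bit would be repeated $\ell$ times and the rate would be too low. We therefore let each vertex hold a block of $\Theta(\eps\ell t)$ bits and give only $t$ of them to each visitor. An average bit is now repeated $O(1/\eps)$ times, so the rate is $\Omega(\eps)$, and each walk collects at most $t^2$ bits.

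Two facts show that any $\eps$ fraction of the walks collects almost all the bits.
\begin{enumerate}
\item At almost every vertex, these walks account for at least $\eps\ell/8$ of the visits.
\item The bits can be handed out so that any $\eps\ell/8$ visits to a vertex collect almost its entire block.
\end{enumerate}
The first is a sampling property of expander walks. The second is a union bound for an object whose size does not depend on $n$, so exhaustive search can find it. No entropy has to be recovered afterwards, because the size of a block is simply chosen in proportion to the number of visits.

\paragraph{Unique Decoding Algorithm.}
We go through the bits of the mother codeword once. For each bit we take a majority vote among the positions that report it. We then discard the minority, together with equally many members of the majority. At least half of the discarded positions are errors, so more than $\eps n$ correct positions survive to the end. These positions have won every vote in which they took part, and they cover almost all the bits.

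\paragraph{Origin of the Ideas.}
Erasing conflicting positions in pairs, and applying the disperser property to the survivors, is the idea of Li and Mao. We only arrange it as one pass of votes, in the manner of \cite{BM91,MG82}. Putting a small gadget at each vertex of a large graph goes back to \cite{Tan81,AEL95}. The closest precedents for our graph are the works of Golowich \cite{Gol24} and of Cohen, Roth and Ta-Shma \cite{CRT23}, who used this template to simplify the \emph{lossless expanders} of \cite{CRVW02}. We apply it to expander walks and to the covering property of large sets. Combining an expander with a small optimal object also underlies the extractors of \cite{GW97,RVW00}. The first fact above is a form of the expander-walk sampling bound \cite{AKS87,Gil98}, read as a statement about large sets of walks as in \cite{Zuc07}. We include its short proof.

\subsection*{Outline of the Paper}
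Section~\ref{sec:pre} states the results we quote. Section~\ref{sec:graph} defines the code and constructs the graph. Section~\ref{sec:unique} proves Theorem~\ref{thm:main}, and Section~\ref{sec:list} proves Theorem~\ref{thm:list}. Section~\ref{sec:open} lists open problems.

\section{Preliminary}\label{sec:pre}

We write $[m]=\{1,\dots,m\}$, and we write $\ee$ for the base of the natural logarithm. Running times refer to a unit-cost RAM that is given the adjacency lists of the graphs defining the code. In a bipartite graph, $\Gamma(S)$ is the set of neighbors of $S$.

\begin{definition}
A bipartite graph with $M$ right vertices is a \emph{$(K,\delta)$-disperser} if $|\Gamma(S)|\ge(1-\delta)M$ for every set $S$ of at least $K$ left vertices.
\end{definition}

For real functions on a finite set $V$ we use the inner product $\langle f,g\rangle=\E_{v\in V}f(v)g(v)$ and its norm. The constant function $\one$ then has norm $1$.

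Theorem~\ref{thm:main} depends on the following two results and no others.

\begin{lemma}[Margulis, Gabber--Galil; see {\cite[Theorem 8.2]{HLW06}}]\label{lem:expander}
There is a constant $d$ such that, for every $k\ge1$, one can construct in time $\poly(k)$ an undirected $d$-regular multigraph on $k^2$ vertices whose transition matrix $P$ satisfies $\|Pf\|\le\frac12\|f\|$ for all $f\perp\one$.
\end{lemma}

The cited graph has degree $8$ and the bound $5\sqrt2/8$ in place of $1/2$. Its sixth power gives the statement above.

\begin{lemma}[Spielman \cite{Spi96}]\label{lem:mother}
There are constants $R_0,\rho\in(0,1)$ and an infinite polynomial-time constructible family of binary linear codes of rate at least $R_0$ such that a code of length $M$ in the family can be encoded, and decoded from up to $\rho M$ errors, in time $O(M)$.
\end{lemma}

Li and Mao instead build their mother code from lossless expanders. Any family as in Lemma~\ref{lem:mother} works in either proof.

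\section{Graph-Concatenated Code}\label{sec:graph}

Let $G$ be a bipartite graph with $n$ left vertices, each of degree at most $D$, and with right side $[M]$. For $c\in\Sigma^M$, define $G(c)\in(\Sigma^D)^n$ as follows. Its symbol at a left vertex $x$ lists the values $c_w$ for $w\in\Gamma(x)$ in increasing order of $w$, padded with zeros to length $D$. For a code $\C\subseteq\Sigma^M$, put $G(\C)=\{G(c):c\in\C\}$.

The map $c\mapsto G(c)$ is linear when $\Sigma$ is a field. If it is injective on $\C$ and $\C$ has rate $R$, then $G(\C)$ has rate $RM/(nD)$. The graph we use is the following.

\begin{theorem}\label{thm:graph}
Let $\delta,\eps\in(0,1)$, and put
\[
t=\Big\lceil \frac{8}{\delta}\ln\frac{\ee}{\eps}\Big\rceil,\qquad D=t^2 .
\]
For every sufficiently large $M$ there is an $(\eps n,4\delta)$-disperser with $n$ left vertices, $M$ right vertices and left degrees at most $D$, such that
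\[
\frac{\delta\eps}{64}\,nD\le M\le nD .
\]
For fixed $\delta$, it can be constructed in time $\poly(n)+\exp(\poly(1/\eps))$.
\end{theorem}

Take a graph from Lemma~\ref{lem:expander}, with vertex set $V$. Let $W$ be the set of its walks with $t$ vertices. A walk $x$ is specified by a starting vertex and $t-1$ successive edges, and its vertices are denoted $x_1,\dots,x_t$. Put $n=|W|=|V|d^{t-1}$.

A pair $(x,i)\in W\times[t]$ is a \emph{visit} by $x$ to the vertex $x_i$. For a uniformly random walk, each $x_i$ is uniform in $V$. Hence every vertex receives exactly
\[
\ell=tn/|V|=td^{t-1}
\]
visits.

\begin{lemma}\label{lem:walk}
Let $S\subseteq W$ with $|S|\ge\eps n$. At most $\delta|V|$ vertices receive fewer than $\eps\ell/8$ visits from the walks in $S$.
\end{lemma}

\begin{proof}
Let $A$ be the set of these vertices, let $\alpha=|A|/|V|$, and let $Z(x)$ be the number of visits that $x$ makes to $A$. Then
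\[
\sum_{x\in S}Z(x)\le |A|\,\eps\ell/8=\alpha t\,\eps n/8\le \alpha t\,|S|/8 .
\]
By convexity,
\begin{equation}\label{eq:lower}
\E_{x\in W}2^{-Z(x)}\ \ge\ \eps\E_{x\in S}2^{-Z(x)}\ \ge\ \eps\,2^{-\alpha t/8}\ \ge\ \eps\,\ee^{-\alpha t/8}.
\end{equation}

Let $Q$ be the diagonal matrix with entries $1/2$ on $A$ and $1$ elsewhere. The left side of \eqref{eq:lower} equals $\langle\one,(PQ)^t\one\rangle$, which is at most $\|PQ\|^t$. Given $f$ with $\|f\|=1$, split $Qf$ into its components parallel and orthogonal to $\one$. Lemma~\ref{lem:expander} and the Cauchy--Schwarz inequality give
\[
\|PQf\|^2\le\tfrac34\langle Qf,\one\rangle^2+\tfrac14\|Qf\|^2
\le\tfrac34\|Q\one\|^2+\tfrac14
=1-\tfrac{9}{16}\alpha\le \ee^{-\alpha/2}.
\]
So the left side of \eqref{eq:lower} is at most $\ee^{-\alpha t/4}$. It follows that $\eps\le\ee^{-\alpha t/8}$, and hence $\alpha\le 8\ln(1/\eps)/t\le\delta$.
\end{proof}

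Now put $h=\lceil\eps\ell/8\rceil$ and $m=\lfloor\delta th/2\rfloor$. These numbers depend only on $\delta$ and $\eps$. Since $\delta t\ge8$ and $h\le\ell$, we have
\begin{equation}\label{eq:m}
\delta\eps t\ell/32\ \le\ \delta th/4\ \le\ m\ \le\ t\ell .
\end{equation}

\begin{lemma}\label{lem:gadget}
There are sets $B_1,\dots,B_\ell\subseteq[m]$, each of size at most $t$, such that $|\bigcup_{j\in J}B_j|\ge(1-\delta)m$ for every $J\subseteq[\ell]$ of size $h$.
\end{lemma}

\begin{proof}
Form each $B_j$ from $t$ independent uniform samples of $[m]$. If the conclusion fails, then for some $J$ of size $h$ and some $T\subseteq[m]$ with $|T|>\delta m$, all $th$ samples belonging to $J$ avoid $T$. The probability of this is at most
\[
\binom{\ell}{h}2^m(1-\delta)^{th}
\le\Big(\frac{8\ee}{\eps}\Big)^{h}\ee^{\delta th/2}\,\ee^{-\delta th}
=\Big(\frac{8\ee}{\eps}\,\ee^{-\delta t/2}\Big)^{h}<1,
\]
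because $\ee^{-\delta t/2}\le(\eps/\ee)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $M>9m$, and take $|V|=k^2$ for the least $k$ with $k^2m\ge M$. Then $k\ge4$, so $M\le|V|m\le2M$.

The left side of the graph is $W$, and the right side is $V\times[m]$. At each $v\in V$, number the visits from $1$ to $\ell$ in any order. If the $j$-th visit to $v$ is made by the walk $x$, join $x$ to every vertex of $\{v\}\times B_j$. A walk makes $t$ visits, so its degree is at most $t^2=D$.

Let $S\subseteq W$ with $|S|\ge\eps n$. By Lemma~\ref{lem:walk}, all but $\delta|V|$ vertices $v$ receive at least $h$ visits from $S$. For each such $v$, Lemma~\ref{lem:gadget} shows that $\Gamma(S)$ misses at most $\delta m$ vertices of $\{v\}\times[m]$. In total, $\Gamma(S)$ misses at most $2\delta|V|m\le4\delta M$ right vertices. This remains true when we delete right vertices to leave exactly $M$.

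Multiplying \eqref{eq:m} by $|V|$ and using $|V|\ell=tn$ gives $\delta\eps nD/32\le|V|m\le nD$. The bounds on $M$ follow.

For fixed $\delta$ we have $t\ell=\poly(1/\eps)$, so exhaustive search finds the sets $B_j$ in time $\exp(\poly(1/\eps))$. The rest of the construction takes time $\poly(n)$.
\end{proof}

\section{Linear-Time Uniquely Decodable Code}\label{sec:unique}

The next theorem is Li and Mao's reduction. We prove it below with a one-pass decoder.

\begin{theorem}\label{thm:decode}
Let $\C\subseteq\F_2^M$ be decodable from up to $\rho M$ errors in time $T$. Let $G$ be an $(\eps n,\rho)$-disperser with $n$ left vertices of degree at most $D$ and with right side $[M]$. Then every $c\in\C$ can be recovered in time $O(nD+M)+T$ from a copy of $G(c)$ with $e$ errors and $s$ erasures, provided that $2e+s<(1-\eps)n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a sufficiently long code $\C$ from Lemma~\ref{lem:mother}, of length $M$. Take $G$ from Theorem~\ref{thm:graph} with $\delta=\rho/4$. This is an absolute constant, so $D=O(\log^2(1/\eps))$.

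The code $G(\C)$ is $\F_2$-linear and has alphabet size $2^D$. Since $M\le nD$, encoding takes time $O(nD)$, and so does decoding by Theorem~\ref{thm:decode}. The case $e=s=0$ of that theorem shows that $c\mapsto G(c)$ is injective on $\C$. The rate is therefore at least
\[
\frac{R_0M}{nD}\ge\frac{R_0\rho}{256}\,\eps .
\]
Letting $M$ range over the lengths of the mother codes gives an explicit infinite family.
\end{proof}

\subsection*{Linear-Time Unique Decoding}

A received symbol at position $x$ that is not erased \emph{reports} a value for each $w\in\Gamma(x)$, namely its entry in the place assigned to $w$.

\medskip
\noindent\textbf{Algorithm 1 (Unique Decoder for $G(\C)$).}
\begin{enumerate}
\item Declare every position that is not erased to be \emph{live}.
\item For $w=1,\dots,M$:
\begin{enumerate}
\item Let $U_0$ and $U_1$ be the sets of live neighbors of $w$ that report $0$ and $1$ for $w$, respectively.
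\item Set $z_w=1$ if $|U_1|>|U_0|$, and set $z_w=0$ otherwise.
\item Discard $\min(|U_0|,|U_1|)$ positions from each of $U_0$ and $U_1$. They are no longer live.
\end{enumerate}
\item Run the decoder of $\C$ on $z$ and return its output.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Call a position \emph{correct} if its received symbol agrees with $G(c)$. In step $w$, every position in $U_{1-c_w}$ is an error, so the step discards at least as many errors as correct positions. Over the whole run, at most $e$ correct positions are therefore discarded. The set $S$ of correct positions that are live at the end satisfies
\[
|S|\ge(n-e-s)-e>\eps n .
\]

Suppose that $w$ has a neighbor in $S$. This neighbor belonged to $U_{c_w}$ in step $w$ and was not discarded. Hence $|U_{c_w}|>|U_{1-c_w}|$, and $z_w=c_w$. So $z$ agrees with $c$ on $\Gamma(S)$, which has size at least $(1-\rho)M$, and the decoder of $\C$ recovers $c$.

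Step $w$ takes time $O(1+\deg w)$, so the loop takes time $O(nD+M)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Polynomial-Time List Decodable Codes}\label{sec:list}

A code $\C\subseteq\Sigma^M$ is \emph{$(\rho,b,L)$-list recoverable} if, for all sets $T_1,\dots,T_M\subseteq\Sigma$ of size at most $b$, at most $L$ codewords $c$ satisfy $c_w\in T_w$ for at least $(1-\rho)M$ indices $w$. We use the same mother code as \cite{LM24}.

\begin{lemma}[Hemenway, Ron-Zewi and Wootters {\cite[Appendix A]{HRW20}}]\label{lem:recover}
There is a constant $\rho>0$ such that, for every $b\ge2$, there is an explicit infinite family of linear codes of rate at least $1/2$ and relative distance greater than $\rho$ over a field of size $b^{O(1)}$ with the following property. A code of length $M$ in the family is $(\rho,b,L)$-list recoverable in time $\poly_b(M)$, where $L=\exp\exp\exp(O_b(\log^*M))$.
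\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Take $\C$ from Lemma~\ref{lem:recover} with $b=\lceil2/\eps\rceil$. Take an $(\eps n/2,\rho)$-disperser $G$ from Theorem~\ref{thm:graph}. If $G(c)=G(c')$, then $c$ and $c'$ agree on at least $(1-\rho)M$ coordinates, so $c=c'$. Thus $G(\C)$ has rate $\Omega(\eps)$ and alphabet size $b^{O(D)}=2^{O(\log^3(1/\eps))}$.

The decoder follows \cite{LM24}. All positions start live, and we process $w=1,\dots,M$ in turn. While the live neighbors of $w$ report more than $b$ different values for $w$, choose $b+1$ of them that report distinct values and discard them. Then let $T_w$ be the set of values still reported, so that $|T_w|\le b$. At the end, run list recovery on $T_1,\dots,T_M$, and output those $G(c)$ that agree with the received word in at least $\eps n$ positions.

Fix any codeword $G(c)$ with this much agreement. At most $n/(b+1)\le\eps n/2$ groups are discarded, and each group contains at most one agreeing position. So at least $\eps n/2$ agreeing positions stay live. Every neighbor $w$ of these positions has $c_w\in T_w$, and there are at least $(1-\rho)M$ such neighbors. Hence list recovery finds $c$. The bounds on time and list size follow from $M\le nD$.
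\end{proof}

\section{Open Problems and Future Directions}\label{sec:open}

\subsection{Reducing the Degree}
Our degree is the product of two logarithms: the length of a walk and the size of a set $B_j$. Li and Mao ask for an explicit disperser with constant entropy loss and degree $O(\log(1/\eps))$, which would give an alphabet of size $\poly(1/\eps)$. Shortening only the walks, or only the sets, breaks the corresponding lemma, so a proof along our lines would have to analyze the two together.

\subsection{Removing the Exhaustive Search}
The search for the sets in Lemma~\ref{lem:gadget} is the only step that takes time super-polynomial in $1/\eps$. Constructing such sets in time $\poly(1/\eps)$ would make the whole construction polynomial in both $n$ and $1/\eps$.

\end{document}
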